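# Braak's conjecture: a proof of Lanuza's reformulation, and of the original rule for the two-photon Rabi model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Braak's counting conjecture for the quantum Rabi model was recently disproved, and Lanuza conjectured three eigenvalue inequalities to replace it. We prove all three, for all parameters and in their strict form. We also prove that Braak's original rule is true for the two-photon Rabi model, for every level splitting and every coupling below spectral collapse.

## 1. Results

Let $J_\pm$ be the Jacobi matrices on $\ell^2(\mathbb N_0)$ with entries
$$
(J_\pm)_{nn}=n\pm(-1)^n\Delta,\qquad (J_\pm)_{n,n+1}=a_n=g\sqrt{(n+1)(1+\eta n)} .
$$
Here $g>0$, $\Delta\ge0$, $\eta\ge0$, and
$$
\gamma:=2g\sqrt\eta<1,\qquad \beta:=\sqrt{1-\gamma^2}.
$$
For $\eta>0$ put $k=1/(2\eta)$. The spectra are discrete and simple, $e_0^\pm<e_1^\pm<\cdots$. At $\Delta=0$ they consist of the *baselines*
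$$
E_m=\beta m-\frac{2g^2}{1+\beta},\qquad m\ge0 .
$$
The family contains the following models.

* For $\eta=0$, the $J_\pm$ are the parity sectors of the quantum Rabi model $H=a^\dagger a+g\sigma_x(a+a^\dagger)+\Delta\sigma_z$, and $E_m=m-g^2$.
* For $k=\frac14,\frac34$, the operators $2J_\pm+2k-\frac12$ are the four symmetry sectors of the two-photon model $a^\dagger a+\frac\gamma2\sigma_x(a^2+a^{\dagger2})+2\Delta\sigma_z$. The baselines correspond to the poles of its $G$-functions [7]. Spectral collapse occurs at $\gamma=1$.
* The values $k=\frac12,1,\frac32,\dots$ give the sectors of the two-mode model [6].

Let $N_\pm(m)=\#\{n:e_n^\pm<E_m\}$ and $B_m^\pm=N_\pm(m+1)-N_\pm(m)$. *Braak's rule* is
$$
B_m^\pm\le2,\qquad 1\le B_m^\pm+B_{m+1}^\pm\le3\qquad(m\ge0). \tag{B}
$$

### Previous results

For $\eta=0$, Braak [3] conjectured (B), and Rudnick [14] proved a density-one version. Lanuza [12] reported numerical counterexamples. He proposed inequalities (i)–(iii) below as the correct form of the conjecture. He proved their non-strict forms for $\Delta\le\frac12$, and (iii) for $n=0$.

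Batchelor and Li [1] then showed that $B_m^\pm$ is unbounded as $g$ and $\Delta$ vary. They proved that the two parity counting functions differ by at most one. They also proved that $N_\pm(m)\in\{m,m+1\}$, and hence (B), when $m\ge g^2+\Delta$ or $\Delta\le1$.

For $\eta>0$, rule (B) was asserted without proof for the two-mode model in [6]. For the two-photon model, the asymptotics in [2, 10] imply (B) for sufficiently large $m$ at fixed parameters.

### New results

**Theorem 1 (Lanuza's conjecture).** *Let $\eta=0$. For all $g>0$, $\Delta\ge0$ and $n\ge0$:*

(i) $|e_n^+-e_n^-|<1$;

(ii) $e_{n+1}^\pm-e_n^\pm<2$;

(iii) $e_n^\pm+g^2<n+\frac12$.

*Moreover, $|e_n^\pm+g^2-n|<\frac12$ if $n\ge1$ and $n>g^2+\Delta-\frac12$.*

The constants in (i)–(iii) are optimal for every $n$: let $g\to0$, with $\Delta$ large for (i) and (ii), and $\Delta=\frac12$ for (iii). We also obtain the inequality $B_m^++B_m^-\ge1$ proposed in [4].

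**Theorem 2.** *Let $m\ge0$ and $\ell\ge1$. For every $\eta\ge0$,*
$$
N_\pm(m+\ell)-N_\pm(m)\ge\lfloor \ell/2\rfloor .
$$
*If $\eta\ge\frac12$, that is $0<k\le1$, then also*
$$
N_\pm(m+\ell)-N_\pm(m)\le \ell+1 .
$$
*In particular, (B) holds in all four sectors of the two-photon model, for all $\Delta$ and all $\gamma<1$.*

Thus Braak's clause forbidding two adjacent empty intervals holds throughout the family, including the one-photon model. We do not decide the upper bound for $0<\eta<\frac12$.

### Method and credits

Our counting argument resembles Damanik and Naboko's treatment [5] of an unbounded Jacobi matrix with alternating diagonal at critical coupling. They reduce the alternating recurrence to a non-alternating one. They count eigenvalues through the quadratic form of a $2\times2$ block operator with a vanishing diagonal block.

We work in the eigenbasis of the operator with $\Delta=0$. At a baseline one diagonal entry vanishes, and the count becomes exact (Section 2). The analogue of their critical case, trace $-2$, occurs halfway between baselines. Section 5 treats it by an isomonodromic deformation.

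Small-time analysis of such deformations goes back to Jimbo [11], and isomonodromy was applied to the Rabi model in [15]. The matrix $F$ below encodes the known constraint polynomial for Juddian solutions. The use of two gauges follows Ince's coexistence argument [13]. Section 4 uses commutator sum rules in the tradition of Payne–Pólya–Weinberger and [9].

We use without proof the min–max principle, Frobenius theory, Sturm's oscillation theorem [16], and the Poincaré–Perron theorem [8]. The last says the following. Suppose a three-term recurrence has convergent coefficients, nonzero outer coefficients, and characteristic roots $|r_1|<|r_2|$. Then the nonzero solutions in one line, called *minimal*, satisfy $c_{j+1}/c_j\to r_1$, and all others satisfy $c_{j+1}/c_j\to r_2$.

Both theorems are trivial for $\Delta=0$, so we assume $\Delta>0$ unless stated otherwise.

## 2. An exact counting formula

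### 2.1 Removing the alternating term

Write $J_\pm=A\pm\Delta R$ with $R=\operatorname{diag}((-1)^n)$. Then $J_+\oplus J_-$ is unitarily equivalent to
$$
\mathcal H=\begin{pmatrix}A&\Delta\\ \Delta&RAR\end{pmatrix}.
$$
Fix $m$, put $h=2g^2+\gamma^2m$, and label the eigenvectors of $A$ by $j=n-m\ge-m$. In this basis $A-E_m=\operatorname{diag}(\beta j)$, and $T=\beta(RAR-E_m)$ is tridiagonal:
$$
T_{jj}=(1+\gamma^2)j+2h,\qquad T_{j,j+1}=-2a_{m+j}. \tag{1}
$$

For $\eta=0$ this follows from the displacement $a\mapsto a+g$. For $\eta>0$ we have $A+k=K_0+\gamma K_1$. Here $K_0=\operatorname{diag}(n+k)$ and $K_1$, with off-diagonal entries $\frac12\sqrt{(n+1)(n+2k)}$, are the usual generators of $\mathfrak{su}(1,1)$. A unitary squeezing carries them to
$$
K_0'=(K_0+\gamma K_1)/\beta,\qquad K_1'=(\gamma K_0+K_1)/\beta .
$$
Now (1) follows from $\beta(K_0-\gamma K_1)=(1+\gamma^2)K_0'-2\gamma K_1'$.

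Define $D_j^\pm=(1+\gamma^2)j^2\pm2hj$ and
$$
\omega_j^+=(m+j+1)\bigl(4g^2+\gamma^2(m+j)\bigr),\qquad
\omega_j^-=(m-j)\bigl(4g^2+\gamma^2(m-j-1)\bigr).
$$
Let $L$ be the Jacobi matrix on $j\ge1$ with diagonal $D_j^+$ and off-diagonal $-(j(j+1)\omega_j^+)^{1/2}$. Let $F$ be the Jacobi matrix on $1\le j\le m$ with diagonal $D_j^-$ and off-diagonal $(j(j+1)\omega_j^-)^{1/2}$.

Since $2\gamma<1+\gamma^2$, the form of $L$ plus a constant is equivalent to $\sum j^2|u_j|^2$. So $L$ has discrete simple spectrum
$$
\lambda_1(m)<\lambda_2(m)<\cdots .
$$
These eigenvalues are continuous in $(g,\eta)$, and $\lambda_j=j^2$ at $g=0$.

The quadratic form of $\beta(\mathcal H-E_m)$ on real vectors $(\xi,y)$ is
$$
\sum_j(\beta^2j\,\xi_j^2+2\beta\Delta\,\xi_jy_j)+\langle y,Ty\rangle .
$$
For $j\ne0$, complete the square in $\xi_j$; this leaves $-\Delta^2y_j^2/j$. For $j=0$ there is no square, and a change of $\xi_0$ absorbs every term containing $y_0$. This disconnects $j<0$ from $j>0$. After rescaling $y_j$ by $|j|^{1/2}$, the form becomes
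$$
\operatorname{diag}(j)_{j\ge-m,\ j\ne0}\ \oplus\ \begin{pmatrix}0&1\\1&0\end{pmatrix}\ \oplus\ (\Delta^2-F)\ \oplus\ (L-\Delta^2). \tag{2}
$$
These substitutions are bijections of the form domains, so they preserve the negative index and the nullity.

### 2.2 A Sturm–Liouville problem

Put $p(s)=(1-s)(1-\gamma^2s)$ and consider
$$
(pv')'+\Bigl(\frac\lambda s+V_m\Bigr)v=0,\qquad
V_m(s)=2g^2(2m+1)+\gamma^2m^2-\frac{h^2(1-s)}{1-\gamma^2s}. \tag{3}
$$
The exponents are $0,1$ at $s=0$ and $0,0$ at $s=1$. Let $v_\lambda$ be the solution holomorphic at $0$ with $v_\lambda(0)=0$ and $v_\lambda'(0)=1$.

The Friedrichs realization in $L^2((0,1),ds/s)$ has discrete spectrum, since both endpoints are nonoscillatory for every $\lambda$. Its eigenvalues are the $\lambda$ for which $v_\lambda$ is holomorphic at $1$.

**Lemma 3.** *The eigenvalues of (3) are the $\lambda_j(m)$. The eigenvalues of $F$ are $\lambda_1(m),\dots,\lambda_m(m)$. Moreover,*
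$$
\lambda_{m+1}(m)>0,\qquad \lambda_j(m+1)\le\lambda_j(m).
$$

*Proof.* Let $w(s)=\exp\bigl(-h\int_0^s(1-\gamma^2\sigma)^{-1}d\sigma\bigr)$. Substituting $v=w^{\pm1}f$ in (3) gives
$$
(pf')'\mp2h(1-s)f'+\bigl(\lambda/s+2g^2(2m+1)+\gamma^2m^2\pm h\bigr)f=0 .
$$
For $f=\sum c_js^j$ this is
$$
j(j+1)c_{j+1}-(D_j^\pm-\lambda)c_j+\omega_{j-1}^\pm c_{j-1}=0. \tag{4$\pm$}
$$
The characteristic roots are $\gamma^2$ and $1$. The only singular point of (3) on $|s|=1$ is $s=1$. Hence $v_\lambda$ is holomorphic at $1$ exactly when its coefficient sequence in (4+) is minimal.

The substitution
$$
c_j=u_j\prod_{i=1}^{j-1}\bigl(\omega_i^+/(i(i+1))\bigr)^{1/2}
$$
turns (4+) into $Lu=\lambda u$. For a minimal solution, (4+) gives $c_j/c_{j-1}\sim\omega_{j-1}^+/j^2$, so $u_j/u_{j-1}\to\gamma<1$. Otherwise $u_j/u_{j-1}\to1/\gamma\in(1,\infty]$. This proves the first claim.

Since $\omega_m^-=0$, each eigenvalue of $F$ gives a solution of (4−) supported in $1\le j\le m$. Then $w^{-1}\sum_{j=1}^m c_js^j$ is an eigenfunction of (3) with at most $m-1$ zeros in $(0,1)$. By Sturm's theorem it is one of the first $m$ eigenfunctions. As $F$ has $m$ distinct eigenvalues, the second claim follows.

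Suppose $\lambda_{m+1}\le0$. Then $T\le0$ on an $(m+1)$-dimensional space of vectors supported in $j\ge1$. But $T$ is unitarily equivalent to $\beta(A-E_m)$, so it has exactly $m$ negative eigenvalues. A nonzero vector in our space orthogonal to their eigenvectors must lie in $\ker T$. This is impossible, because an eigenvector of a Jacobi matrix has nonzero first component.

Finally, $V_m$ increases with $m$. This is clear for $\eta=0$, and for $\eta>0$,
$$
V_m(s)=\gamma^2k(1-k)+\frac{\gamma^2\beta^2(m+k)^2}{1-\gamma^2s}. \tag{5}
$$
Min–max gives the last claim. ∎

### 2.3 The count in each sector

Put
$$
r_m=\#\{j:\lambda_j(m)<\Delta^2\},\qquad \Phi_+(i)=\lceil i/2\rceil,\qquad \Phi_-(i)=\lfloor i/2\rfloor+1 .
$$

**Proposition 4.**

(a) *$E_m$ is an eigenvalue of $\mathcal H$ if and only if $\Delta^2=\lambda_j(m)$ for some $j$.*

(b) *$e_n^\pm<e_{n+1}^\mp$ for all $n$.*

(c) *If $r_m<m$, then $N_\pm(m)\in\{m,m+1\}$. If $r_m\ge m$, then $N_\pm(m)=\Phi_\pm(m+r_m)$.*

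*Proof.* Part (a) follows from (2) and Lemma 3. They also show that the nullity is two exactly when $\Delta^2\in\sigma(F)$, and that
$$
N_+(m)+N_-(m)=
\begin{cases}2m,&\Delta^2\in\sigma(F),\\ m+1+\max(m,r_m),&\text{otherwise.}\end{cases} \tag{6}
$$

If $E$ is not a baseline, $\ker(\mathcal H-E)$ is isomorphic to the kernel of $RAR-E-\Delta^2(A-E)^{-1}$. This is a Jacobi matrix in the eigenbasis of $A$, so its kernel has dimension at most one. Therefore $e_i^+=e_l^-$ forces the common value to be a baseline $E_m$ with $\Delta^2\in\sigma(F)$. By (6), $i+l=2m$. In particular $e_n^\pm\ne e_{n+1}^\mp$, and continuity from $\Delta=0$ proves (b).

By (b), $|N_+-N_-|\le1$. With (6), this proves (c) for $r_m<m$.

Now let $r=r_m\ge m$, and first assume $\lambda_r<\Delta^2<\lambda_{r+1}$, with $\lambda_0=-\infty$. Since $\lambda_{r+1}>0$ for every coupling, we can decrease $g$ to $0$ while varying $\Delta>0$ continuously so as to preserve these inequalities. By (a), $N_\pm(m)$ stay constant.

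At $g=0$ we have $r<\Delta<r+1$. Then $N_+$ counts the odd integers in $[0,m+r]$, and $N_-$ counts the even ones. This is the stated formula.

If $\Delta^2=\lambda_{r+1}$, each of $N_\pm$ is at most its value at slightly smaller $\Delta$. By (6) their sum is unchanged, so the formula persists. ∎

## 3. Proof of Theorem 2

**Lower bound.** Lemma 3 gives $r_{m+1}\ge r_m$. By Proposition 4(c), we always have
$$
N_\pm(m)\ge m,\qquad N_\pm(m)\ge\Phi_\pm(m+r_m).
$$
If $r_m\ge m$, it follows that
$$
N_\pm(m+\ell)-N_\pm(m)\ge\Phi_\pm(m+r_m+\ell)-\Phi_\pm(m+r_m)\ge\lfloor\ell/2\rfloor .
$$
If $r_m<m$, the difference is at least $(m+\ell)-(m+1)\ge\lfloor\ell/2\rfloor$.

The upper bound needs a monotonicity in the opposite direction. It comes from the same differential equation on a different interval.

**Lemma 5.** *If $0<k\le1$, then $\lambda_{m+i}(m)$ is nondecreasing in $m$ for each $i\ge1$.*

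*Proof.* By continuity we may assume $k<1$. Then
$$
\omega_j^-=\gamma^2(j-m)(j-m+1-2k)>0\qquad(j>m).
$$
The rows $j\ge m+1$ of (4−) do not involve $c_m$. Let $\tau_j(\lambda)$ solve them with $\tau_{m+1}=1$. For $j>m$, the Taylor coefficients of $wv_\lambda$ are $\chi(\lambda)\tau_j(\lambda)$, where $\chi$ is a nonzero constant multiple of $\det(F-\lambda)$.

We claim that $\tau(\lambda)$ is minimal exactly when $\lambda=\lambda_j(m)$ with $j>m$. If $\chi(\lambda)\ne0$, this follows from Lemma 3. Suppose $\chi(\lambda)=0$ and $\tau(\lambda)$ is minimal. The coefficients of $w\,\partial_\lambda v_\lambda$ for $j>m$ are then $\chi'(\lambda)\tau_j$. So both $v_\lambda$ and $\partial_\lambda v_\lambda$ are holomorphic on $[0,1]$ and vanish at $0$. Differentiating (3) in $\lambda$ and applying Green's identity gives $\int_0^1v_\lambda^2\,ds/s=0$. This contradiction proves the claim.

Next put
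$$
d_j=\tau_j\prod_{i=m+1}^{j-1}\frac{i(i+1)}{\omega_i^-},\qquad
\tilde v(s)=(\gamma^2s-1)^{m+k}\sum_{j>m}d_js^{-j}.
$$
We have $D_{-j}^+=D_j^-$ and $\omega_{-j-1}^+=\omega_j^-$. So the sequence $c_{-j}=d_j$, extended by zero, solves (4+). Since $w=(1-\gamma^2s)^{m+k}$, the function $\tilde v$ solves (3) for $s>\gamma^{-2}$.

The ratio $d_{j+1}/d_j$ tends to $1$ if $\tau$ is minimal, and to $\gamma^{-2}$ otherwise. Hence the series is holomorphic at $s=\gamma^{-2}$ exactly when $\tau$ is minimal.

Set $z=1/(\gamma^2s)$ and $\tilde v=z^{1-k}W(z)$. Then $W$ is holomorphic and nonzero at $0$. Using (5), equation (3) becomes
$$
-\bigl(z^{2-2k}p(z)W'\bigr)'+z^{1-2k}\Bigl[U(z)+\frac{\beta^2(m+k)^2}{1-z}\Bigr]W=\lambda z^{1-2k}W \tag{7}
$$
on $(0,1)$, where
$$
U(z)=(1-k)\bigl[(1-k)(1+\gamma^2)-(2-k)\gamma^2z\bigr]
$$
does not depend on $m$.

Since $k<1$, the weight $z^{1-2k}$ is integrable. Consider the self-adjoint operator obtained by closing the quadratic form of (7) on $C_c^\infty([0,1))$. At $0$ the exponents are $0$ and $2k-1$, and the natural boundary condition $z^{2-2k}W'\to0$ selects the holomorphic solution. At $1$ the exponents are $\pm(m+k)$, and finiteness of the form selects the positive one. Both ends are nonoscillatory, so the spectrum is discrete.

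Thus $\lambda$ is an eigenvalue exactly when $\tau(\lambda)$ is minimal. By the claim, the $i$-th eigenvalue is $\lambda_{m+i}(m)$. The forms have a common core and increase with $m$, so min–max finishes the proof. ∎

**Upper bound.** By Lemma 5, $\nu_m=\max(r_m-m,0)$ is nonincreasing in $m$.

If $\nu_{m+\ell}=0$, then $N_\pm(m+\ell)\le m+\ell+1$, while $N_\pm(m)\ge m$. If $\nu_{m+\ell}>0$, Proposition 4(c) gives
$$
N_\pm(m+\ell)-N_\pm(m)=\ell+\Phi_\pm(\nu_{m+\ell})-\Phi_\pm(\nu_m)\le\ell .
$$
Taking $\ell=1,2$ in the two bounds gives (B). ∎

## 4. Proof of Theorem 1(i) and (ii)

From now on $\eta=0$. Write $a=(\hat q+i\hat p)/\sqrt2$. Since $a_n=O(\sqrt n)$, the eigenvalue recurrence shows that eigenvectors decay faster than any power of $n$. They are therefore Schwartz functions, which justifies the computations below.

Let $\mathsf H$ be one of $J_\pm$ and $H$, with eigenvalues $\varepsilon_0\le\varepsilon_1\le\cdots$. Let $\Pi$ project onto the eigenvectors numbered $0,\dots,n$. For a symmetric polynomial observable $O$,
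$$
\operatorname{tr}\Pi[O,[\mathsf H,O]]=2\sum_{i\le n<l}(\varepsilon_l-\varepsilon_i)|O_{li}|^2,
$$
because the terms with $i,l\le n$ cancel. Apply this also to $S=i[\mathsf H,O]$, which has $|S_{li}|=|\varepsilon_l-\varepsilon_i||O_{li}|$. With $d=\varepsilon_{n+1}-\varepsilon_n$, we get
$$
d^2\operatorname{tr}\Pi[O,[\mathsf H,O]]\le\operatorname{tr}\Pi[S,[\mathsf H,S]]. \tag{8}
$$

**Proof of (ii).** Take
$$
\mathsf H=J_\pm=\tfrac12(\hat p^2+\hat q^2-1)+V\pm\Delta R,\qquad V=\sqrt2g\hat q,
$$
where $R$ is now reflection on $L^2(\mathbb R)$. Take $O=\hat q^2$, so that $S=\hat p\hat q+\hat q\hat p$. Both commute with $R$, and
$$
[O,[\mathsf H,O]]=4\hat q^2,\qquad [S,[\mathsf H,S]]=8(\hat p^2+\hat q^2)+4V .
$$
In each eigenstate $\langle[S,\mathsf H]\rangle=0$, which says $\langle\hat p^2\rangle=\langle\hat q^2\rangle+\langle V\rangle$. So (8) gives
$$
d^2\le4+3\,\frac{\operatorname{tr}\Pi V}{\operatorname{tr}\Pi\hat q^2}.
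$$

The spectrum is simple, so $\Pi$ uniquely minimizes $\operatorname{tr}\Pi\mathsf H$ among orthogonal projections of its rank. Since $R\mathsf HR=\mathsf H-2V$, comparison with $R\Pi R$ gives $\operatorname{tr}\Pi V\le0$.

Equality would force $R\Pi R=\Pi$. The range of $\Pi$ would then be invariant under $\mathsf H-R\mathsf HR=2V$. This is impossible, since $\hat q$ has no eigenvectors. Hence $d<2$.

**Proof of (i).** Take $\mathsf H=H$ and $O=\hat q$, so that $S=\hat p$. Both double commutators equal $1$, so $d\le1$.

Suppose $d=1$. Equality in (8) forces $\hat q_{li}=0$ for $i\le n<l$ unless $\varepsilon_l-\varepsilon_i=1$. So the range of $\Pi$ is invariant under $\hat q-[H,\hat q]=\sqrt2\,a$, as well as under $H$. Since
$$
[a,H]=a+g\sigma_x,\qquad [H,\sigma_x]=2i\Delta\sigma_y,
$$
it is invariant under all Pauli matrices. It is then invariant under $\sigma_x(H-\sigma_zH\sigma_z)=2\sqrt2g\hat q$, again a contradiction.

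So all gaps of $H$ are less than $1$. By Proposition 4(b), $e_n^+$ and $e_n^-$ are consecutive eigenvalues of $H$. This proves (i). ∎

Proposition 4(c) gives $N_-(0)\ge1$. Together with the gap bound for $H$, this proves $B_m^++B_m^-\ge1$.

## 5. Proof of Theorem 1(iii)

We show that, for every $\Delta$, either $e_n^\pm+g^2<n$, or the value $n+\frac12$ is never a shifted eigenvalue as the splitting increases from $0$ to $\Delta$.

### 5.1 The differential system

Use the Bargmann representation $a=\partial_z$, $a^\dagger=z$. Put $x=E+g^2$, $t=g^2$ and $z=g\zeta$. Then $\mathcal H\phi=E\phi$ reads
$$
(1+\zeta)\phi_1'=(x-t(1+\zeta))\phi_1-\Delta\phi_2,\qquad
(1-\zeta)\phi_2'=(t(1-\zeta)-x)\phi_2+\Delta\phi_1 .
$$
Every entire solution has exponential type, so it lies in the operator domain. Thus $E$ is an eigenvalue exactly when there is a nonzero entire solution.

Put $X=x+1$, $D=1-\zeta^2$, and
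$$
\psi_1=(1+\zeta)\phi_1,\qquad \psi_2=(1-\zeta)\phi_2,\qquad Y=(\psi_1+\psi_2,\ \psi_1-\psi_2)^{\mathsf T}.
$$
Then
$$
Y'=\mathcal AY,\qquad
\mathcal A=\frac1D\begin{pmatrix}-\zeta(X+b)&Q-tD\\ P-tD&-\zeta(X-b)\end{pmatrix}, \tag{9}
$$
with
$$
b=\Delta,\qquad P=X-\Delta,\qquad Q=X+\Delta. \tag{10}
$$

We study (9) for $X\ge1$ and arbitrary real $b,P,Q$ with $PQ+b^2=X^2$. The residue at $-1$ is
$$
\frac12\begin{pmatrix}X+b&Q\\P&X-b\end{pmatrix},
$$
with eigenvalues $X$ and $0$. So, up to a scalar, there is a unique solution $Y^\sharp$ equal to $(1+\zeta)^X$ times a vector holomorphic and nonzero at $-1$.

Its ratio $u=Y_2^\sharp/Y_1^\sharp$ is a smooth function of $\zeta\in[-1,0]$ and the parameters, with values in the real projective line. It satisfies
$$
Du'=P-tD+2b\zeta u-(Q-tD)u^2. \tag{11}
$$
If $P,Q>0$, then $u(-1)=P/(X+b)$. The system has the symmetry
$$
(b,P,Q,u)\mapsto(-b,Q,P,1/u). \tag{12}
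$$

**Lemma 6.** *Let $t>0$. If $u$ takes values in $[0,\infty]$ on $[-1,0]$, then $0<u<\infty$ on $[-1,0)$.*

*Proof.* By (12) it suffices to exclude zeros. At an interior zero we have $u'=0$, and differentiating (11) gives $Du''=2t\zeta<0$. This contradicts $u\ge0$.

If $u(-1)=0$, the residue shows that $P=0$ and $b=X$. Differentiating (11) at $-1$ gives $u'(-1)=-t/(1+X)<0$, again a contradiction. ∎

Call $(X,t,\Delta)$ *nonoscillatory* if $0\le\Delta<X$ and, with the data (10), $0<u<\infty$ on $[-1,0]$.

### 5.2 Excluding half-integers

**Proposition 7.** *Let $x\in\{\frac12,\frac32,\dots\}$. If $(x+1,g^2,\Delta)$ is nonoscillatory, then $x-g^2$ is not an eigenvalue of $\mathcal H$.*

*Proof.* Keep $X=x+1$ fixed. Starting from (10) at $t_0=g^2$, solve
$$
\dot b=P-Q,\qquad \dot P=2b\Bigl(1-\frac Pt\Bigr),\qquad \dot Q=-2b\Bigl(1-\frac Qt\Bigr) \tag{13}
$$
towards $t=0$. This flow preserves $PQ+b^2$ and respects (12). Direct multiplication gives
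$$
\partial_t\mathcal A-\partial_\zeta\mathcal B=[\mathcal B,\mathcal A],\qquad
\mathcal B=\begin{pmatrix}b/t&-\zeta\\-\zeta&-b/t\end{pmatrix}.
$$

This identity has two consequences. First, the monodromy of (9) around $|\zeta|=2$ stays in one conjugacy class. Second, $\partial_tY^\sharp-\mathcal BY^\sharp$ solves (9) and equals $(1+\zeta)^X$ times a holomorphic vector. It is therefore a multiple of $Y^\sharp$. Evaluating at $\zeta=0$ yields
$$
u(0,t)=u(0,t_0)e^{I(t)},\qquad I(t)=\int_t^{t_0}\frac{2b(s)}s\,ds. \tag{14}
$$

*Step 1: the flow exists on $(0,t_0]$, with $P,Q>0$ and $0<u<\infty$ on $[-1,0]$.*

Suppose these inequalities first fail at some $t_1<t_0$ in the interval of existence. By Lemma 6 and (14), $0<u<\infty$ still holds at $t_1$. By symmetry we may assume $P(t_1)=0$, so $b(t_1)=\pm X$.

If $b=X$, the residue gives $u(-1)=0$, which is excluded. If $b=-X$, then $\dot P(t_1)<0$. This contradicts $P>0$ for $t>t_1$.

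Hence $|b|<X$ throughout. The equations for $P$ and $Q$ are then linear with locally bounded coefficients, so there is no blow-up at positive $t$.

*Step 2: limits at $t=0$.* By (13),
$$
\frac d{dt}\bigl(b^2+t(P+Q)\bigr)=P+Q .
$$
The quantity being differentiated is positive, so $P+Q$ is integrable on $(0,t_0)$. Hence $b$ has a limit $b_0$ as $t\to0$, and $t(P+Q)$ has a limit too. Integrability forces
$$
tP\to0,\qquad tQ\to0. \tag{15}
$$

*Step 3: $|b_0|<\frac12$.* By symmetry, suppose $b_0\ge\frac12$. Then $b\ge\frac14$ for small $t$, and $u(0,t)\to\infty$ by (14).

We claim that $P>t$ for all small $t$. If $P\le t$, then $u(-1)\le t$, and (11) gives
$$
Du'\le t\zeta^2-\tfrac12|\zeta|u+tDu^2\qquad\text{on }[-1,0].
$$
So $u'\le tu^2$ wherever $u\ge2t$. For $t\le\frac12$ this implies $u(0,t)\le4t$. That is false for small $t$, which proves the claim.

By (13),
$$
\frac d{dt}\bigl((P-t)e^{-I}\bigr)=-e^{-I}<0 .
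$$
With the claim, this gives $P\ge ce^{I}$ near $0$, for some $c>0$.

Also $\dot Q\ge-2X$ near $0$, so $Q$ is bounded there. Therefore
$$
b(t)=b_0+\int_0^t(P-Q)\ge\tfrac12-Ct .
$$
It follows that $e^{I(t)}\ge c'/t$ with $c'>0$. This contradicts the integrability of $P$.

*Step 4: the monodromy.* Substitute $Y=\operatorname{diag}(\sqrt Q,\sqrt P)Z$. The off-diagonal entries of $D\mathcal A$ become
$$
\sqrt{PQ}-\frac{tP}{\sqrt{PQ}}D,\qquad \sqrt{PQ}-\frac{tQ}{\sqrt{PQ}}D .
$$
Since $PQ\to X^2-b_0^2>0$, (15) shows that both converge to a constant, uniformly on $|\zeta|=2$.

The limiting system has no finite singularity outside $|\zeta|=2$. At infinity it has the form
$$
Z'=\bigl(\zeta^{-1}\operatorname{diag}(X+b_0,X-b_0)+O(\zeta^{-2})\bigr)Z .
$$
Its monodromy therefore has eigenvalues $e^{2\pi i(X\pm b_0)}$. By continuity and isomonodromy, these are also the eigenvalues at $t_0$.

Since $X\in\frac12+\mathbb Z$ and $|b_0|<\frac12$, neither eigenvalue equals $1$. So there is no nonzero entire solution. ∎

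### 5.3 The nonoscillatory range

For the data (10), put $\rho=(1-u)/(1+u)=\psi_2/\psi_1$. Then
$$
\rho'=\frac\Delta{1+\zeta}+2\Bigl(t-\frac XD\Bigr)\rho+\frac{\Delta\rho^2}{1-\zeta},\qquad \rho(-1)=\frac\Delta X. \tag{16}
$$
If $\Delta=0$, then $\rho\equiv0$. If $\Delta>0$, then $\rho>0$ up to its first pole. On that range, ODE comparison shows that $\rho$ is strictly increasing in $\Delta$ and strictly decreasing in $X$. Nonoscillation means exactly that $\rho$ is finite and less than $1$ on $[-1,0]$.

**Lemma 8.** *If $\Delta\ge0$ and $\Delta^2\le\lambda_{n+1}(n)$, then $(n+\frac32,g^2,\Delta)$ is nonoscillatory.*

*Proof.* First take $X=n+1$. For $t\ge0$, let $\mu(t)\in(0,X]$ be the supremum of the $\Delta$ for which $(X,t,\Delta)$ is nonoscillatory.

The condition $0\le\rho\le1$ on $[-1,0]$ is closed in the parameters, and nonoscillation is open. By strict monotonicity they are equivalent to $\Delta\le\mu(t)$ and $\Delta<\mu(t)$, respectively. Hence $\mu$ is continuous. At $t=0$ and $\Delta=X$ we have $\rho\equiv1$, so $\mu(0)=n+1$.

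Let $t>0$ and $\Delta=\mu(t)$. Then $0\le u\le1$, and $u$ vanishes somewhere. By Lemma 6, $u(0)=0$.

System (9) is invariant under $(Y_1,Y_2)(\zeta)\mapsto(Y_1,-Y_2)(-\zeta)$. Since $u(0)=0$, this map fixes $Y^\sharp$. So $Y^\sharp$ is holomorphic at both $\pm1$ and vanishes there to order $n+1$. The corresponding $\phi$ is entire, and $E_n$ is an eigenvalue of $\mathcal H$.

By Proposition 4(a), $\mu(g^2)^2$ is one of the $\lambda_j(n)$ for every $g>0$. These are distinct and continuous in $g$, and equal $j^2$ at $g=0$. Therefore
$$
\mu(g^2)^2=\lambda_{n+1}(n)\qquad\text{for all }g .
$$
The hypothesis thus gives $\rho\le1$ at $X=n+1$. Increasing $X$ to $n+\frac32$ makes the inequality strict. ∎

### 5.4 Conclusion

Suppose $\Delta^2>\lambda_{n+1}(n)$. Then $r_n\ge n+1$, and Proposition 4(c) gives $N_\pm(n)\ge n+1$. So $e_n^\pm+g^2<n$.

Suppose instead $\Delta^2\le\lambda_{n+1}(n)$. By Lemma 8 and Proposition 7, $n+\frac12-g^2$ is not an eigenvalue for any splitting in $[0,\Delta]$. At zero splitting $e_n^\pm+g^2=n$. By continuity, $e_n^\pm+g^2<n+\frac12$. This proves (iii).

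Finally, let $n\ge1$ and $\Delta<X-g^2$ with $X=n+\frac12$. Then $\rho(-1)<1$, and wherever $\rho=1$, equation (16) gives
$$
\rho'=2g^2-2(X-\Delta)/D<0 .
$$
So $(X,g^2,\Delta)$ is nonoscillatory, and the same holds for every smaller splitting. Proposition 7 with $x=n-\frac12$, together with continuity, gives $e_n^\pm+g^2>n-\frac12$. This completes the proof of Theorem 1. ∎

## References

1. M. T. Batchelor, Z.-M. Li, *Spectral rigidity beyond Braak's conjecture in the quantum Rabi model*, arXiv:2611.38075.
2. A. Boutet de Monvel, L. Zielinski, *Three-term asymptotic formula for large eigenvalues of the two-photon quantum Rabi model*, J. Spectr. Theory 14 (2024), 1337–1381.
3. D. Braak, *Integrability of the Rabi model*, Phys. Rev. Lett. 107 (2011), 100401.
4. D. Braak, L. T. H. Nguyen, C. Reyes-Bustos, M. Wakayama, *Spacing distribution for quantum Rabi models*, arXiv:2310.09811.
5. D. Damanik, S. Naboko, *The case of critical coupling in a class of unbounded Jacobi matrices exhibiting a first-order phase transition*, arXiv preprint, 2006.
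6. L. Duan, S. He, D. Braak, Q.-H. Chen, *Solution of the two-mode quantum Rabi model using extended squeezed states*, arXiv:1412.8560.
7. L. Duan, Y.-F. Xie, D. Braak, Q.-H. Chen, *Two-photon Rabi model: analytic solutions and spectral collapse*, J. Phys. A 49 (2016), 464002.
8. S. Elaydi, *An Introduction to Difference Equations*, Springer, Chapter 8.
9. E. M. Harrell, J. Stubbe, *On trace identities and universal eigenvalue estimates for some partial differential operators*, Trans. Amer. Math. Soc. 349 (1997), 1797–1809.
10. E. A. Ianovich, *Eigenvalues asymptotics of unbounded operators. Two-photon quantum Rabi model*, arXiv:2312.05646.
11. M. Jimbo, *Monodromy problem and the boundary condition for some Painlevé equations*, Publ. RIMS 18 (1982), 1137–1161.
12. A. Lanuza, *Universal spectral bounds for the quantum Rabi model: Reformulating Braak's conjecture*, arXiv:2503.15572.
13. W. Magnus, S. Winkler, *Hill's Equation*, Interscience, 1966.
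14. Z. Rudnick, *The quantum Rabi model: Towards Braak's conjecture*, arXiv:2311.12622.
15. B. Carneiro da Cunha, M. Carvalho de Almeida, A. Rabelo de Queiroz, *On the existence of monodromies for the Rabi model*, J. Phys. A 49 (2016), 194002.
16. J. Weidmann, *Spectral Theory of Ordinary Differential Operators*, Lecture Notes in Math. 1258, Springer, 1987.
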